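\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,natbib,hyperref}

\title{The Second Law for Quantum Boltzmann Entropy under Typical Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
The quantum Boltzmann entropy of a macro state is the logarithm of the dimension of its subspace. Goldstein, Lebowitz, Tumulka, and Zangh\`\i\ showed that it is unlikely to be lower at a given time than initially, and conjectured that it increases along entire histories. Igelspacher and Tumulka recently formulated weak and strong versions of this second law and confirmed them for three random models. We prove both versions for most perturbations of an \emph{arbitrary} Hamiltonian, with any number of macro states, throughout an exponentially long time interval. The perturbation is time independent, commutes with all macro observables, and has Cauchy distributed eigenvalues. If it outweighs the coupling between the macro spaces and their dimensions are vastly different, then with high probability Bell's jump process for the macro state makes no downward jump at all. For weaker perturbations we bound the depth of entropy valleys, both for unitary evolution and along the histories of collapse theories, and the dependence on the strength is optimal up to a logarithm. If no macro state is a trap, the unitary evolution reaches thermal equilibrium in polynomial time and stays there.
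\end{abstract}

\tableofcontents

\section{Introduction}

It is one thing to say that entropy is higher in the evening than at dawn, and another to say that it is higher in the evening than at noon. If the initial state at dawn was typical of its macro state, the first statement follows from counting. The second does not, because by noon the state has a past and is no longer typical. Yet the second law of thermodynamics asserts both. This article is about the second statement, for closed quantum systems.

\subsection{Two Times vs.\ Entire Histories}

We set $\hbar=k_{\mathrm B}=1$. Let $\Hilbert$ be a Hilbert space of finite dimension $D$, for example an energy shell, with an orthogonal decomposition into macro spaces \citep{vN29},
\be
\Hilbert=\bigoplus_{\nu=1}^K\Hilbert_\nu\,.
\ee
We write $P_\nu$ for the projections, $d_\nu$ for the dimensions, and $d_{\min}$ for the least of them. The \emph{quantum Boltzmann entropy} of $\nu$ is $S_\nu=\log d_\nu$. The spectral projections of $\hat S=\sum_\nu S_\nu P_\nu$ are denoted by $P_{\le s}$ and $P_{>s}$. Further, $\SSS$ denotes the unit sphere, $\|\cdot\|_2$ the Hilbert--Schmidt norm, and $C$ universal constants.

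\citet[Proposition~1]{GLTZ19} proved that, for any Hamiltonian and any fixed $t$, most $\psi_0\in\SSS(\Hilbert_{\nu^*})$ have little weight at time $t$ in macro spaces much smaller than $\Hilbert_{\nu^*}$. Their Conjecture~1 asks for much more. For reasonable Hamiltonians, every $\nu^*$, and most $\psi_0$, the actual entropy in Bohmian mechanics and in collapse theories should with high probability rise, apart from minor valleys, to its equilibrium value and keep that value for a very long time. Some hypothesis on the Hamiltonian is needed here, since there are Hamiltonians under which the entropy oscillates forever (Section~\ref{sec:sharp}).

\subsection{Typical Perturbations}

Our hypothesis is that the dynamics \emph{within} each macro space has a generic component. Let $H_0$ be any self-adjoint operator, and let
\be
W=H_0-\sum_\nu P_\nu H_0P_\nu\,,\qquad h=\|H_0\|\,,\qquad g=\|W\|\le 2h\,.
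\ee
Thus $W$ is the part of $H_0$ that changes the macro state; we assume $g>0$. Let $a>0$ be such that $P_\nu H_0P_\mu=0$ whenever $|S_\nu-S_\mu|>a$. We consider
\be\label{H}
H=H_0+V\,,\qquad V=\sum_{\nu}\sum_{j=1}^{d_\nu}\xi_{\nu j}\,|e_{\nu j}\rangle\langle e_{\nu j}|\,.
\ee
Here $(e_{\nu j})_j$ is a Haar distributed orthonormal basis of $\Hilbert_\nu$, each $\xi_{\nu j}$ has the Cauchy density $\gamma/\pi(\xi^2+\gamma^2)$ of width $\gamma>0$, and all bases and eigenvalues are independent. The operator $V$ is chosen once and does not depend on time. It commutes with every $P_\nu$, so all transitions between macro states are caused by $H_0$.

We put $U_t=e^{-iHt}$ and always choose $\psi_0$ independently of $V$. The symbol $\EEE$ averages over $V$, and over $\psi_0$ when that is random. In words, our result is the following; $\sigma$ is an entropy resolution that we are free to choose.
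\be\label{main}
\mbox{\begin{minipage}{0.85\textwidth}
{\bf Second law for typical perturbations.} For every $H_0$, most $V$, and most $\psi_0$ in any macro space, the following holds up to times exponentially large in $\sigma$.
(a)~Entropy valleys are no deeper than $\sigma+a(1+g/\gamma)$, up to a logarithmic factor, with or without collapses.
(b)~If the $S_\nu$ exceed $\sigma$ and are spaced by at least $\sigma$, the total probability that ever flows from larger to smaller macro spaces is at most $4Kg/\gamma$, up to an exponentially small error.
(c)~If the macro spaces are large and none is a trap, the unitary evolution reaches equilibrium in polynomial time and stays there.
\end{minipage}}
\ee
The precise statements are Theorems~\ref{thm:valley}--\ref{thm:eq}, and Corollary~\ref{cor:conj} combines them in the form of the conjecture. We do not treat the unperturbed $H_0$. On the Bohmian side we follow Bell's jump process for the macro state, not the trajectories of the particles.

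\bigskip

Here is the plan. Section~\ref{sec:status} describes the versions of the second law and what was known about them. In Section~\ref{sec:absorb} we show that large macro spaces act on small ones as absorbers. Sections~\ref{sec:valley}, \ref{sec:current}, and \ref{sec:eq} prove (a), (b), and (c). Section~\ref{sec:further} contains an example, a proof of optimality, and remarks, and Section~\ref{sec:conclusions} our conclusions.

\section{Status of the Second Law}
\label{sec:status}

\subsection{Weak and Strong Second Law}

A wave function is in general a superposition of entropy values, so one has to say what it means for entropy to increase. \citet{IT26} proposed two conditions on $\psi_t=U_t\psi_0$. Their \emph{weak second law} says that $\|P_{\le s}\psi_t\|$ is approximately non-increasing in $t$ for every $s$. Their \emph{strong second law} concerns the current from $\mu$ to $\nu$,
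\be\label{J}
J_{\nu\mu}(t)=2\IM\langle\psi_t|P_\nu HP_\mu|\psi_t\rangle\,,
\ee
and says that the \emph{backflow}
\be\label{backflow}
\delta_\downarrow(T)=\int_0^T\!dt\sum_{d_\nu>d_\mu}\max\{-J_{\nu\mu}(t),0\}
\ee
is small compared to the flow in the other direction.

The strong law is a statement about histories. The analog of Bohmian mechanics due to \citet{Bell86}, applied to the macro state, is the process that jumps from $\mu$ to $\nu$ at rate $\max\{J_{\nu\mu},0\}/\|P_\mu\psi_t\|^2$. It exists for all times and has distribution $\|P_\nu\psi_t\|^2$ \citep{GT05}. Its expected number of downward jumps in $[0,T]$ is therefore $\delta_\downarrow(T)$.

\subsection{Collapse Theories}

We consider theories of the type of \citet{GRW86}. At the times of a Poisson process of rate $\lambda$, the wave function is multiplied by an operator $\Lambda_x$ and normalized. We assume that the $\Lambda_x$ are self-adjoint, uniformly bounded, and commute with all $P_\nu$, and that $\int\Lambda_x^2\,\pi_0(dx)=I$ for a probability measure $\pi_0$. The center $x$ has distribution $\|\Lambda_x\psi\|^2\pi_0(dx)$. Position collapses on a lattice are of this kind when the macro variables are functions of the configuration. The case $\lambda=0$ is unitary evolution.

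It is convenient to use the linear form of this process. Let $\Phi(t,u)$ be the unnormalized evolution operator from $u$ to $t$, including the collapses in $(u,t]$. Let $\EEE_0$ average over collapse histories in which the centers are independent with distribution $\pi_0$, and put $\|y\|_0=(\EEE_0\|y\|^2)^{1/2}$. An event $\Omega$ decided by a bounded stopping time $\tau$ then has the physical probability
\be\label{phys}
\|1_\Omega\,\Phi(\tau,0)\psi_0\|_0^2\,.
\ee
Suppose a vector $y_t$ is multiplied by $\Lambda_x$ at each collapse and its norm does not grow in between. Then $\|y_t\|^2$ is a supermartingale under $\EEE_0$, so evolving it from one stopping time to a later one does not increase $\|y\|_0$. We refer to this fact as optional stopping.

\subsection{Some Earlier Approaches}

Most rigorous work on macro spaces concerns the long run. \citet{TTV22} showed that the weights $\|P_\nu\psi_t\|^2$ hardly depend on the choice of $\psi_0\in\SSS(\Hilbert_{\nu^*})$ and are close to fixed values at most times. \citet{RSTTV25} proved thermalization for generic perturbations of certain degenerate Hamiltonians. \citet{CYHS26} compared the entropy before an operation with that after relaxation, assuming thermalization. These results leave open the order in which macro states are passed. Arguments for a Markov description with detailed balance, which would settle the order, were given by \citet{vK54} and \citet{SWGW23}, but they are not proofs.

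The works closest to ours are those of \citet{EHV25}, who computed the weights for random block matrices with two and three macro spaces, and of \citet{IT26}. The latter confirmed their two laws for three models: a small subspace in a random direction, Wigner matrices, and the model with three blocks. In all three, the coupling between the macro spaces is itself random. In the first two, probability passes straight to equilibrium, and for Wigner matrices the current oscillates, so the backflow is small but does not vanish as $D\to\infty$. In \eqref{H}, by contrast, the coupling and the number of macro states are arbitrary, and the backflow can be made as small as desired.

Random perturbations of a given Hamiltonian have been used for thermalization and relaxation by \citet{Deu91} and \citet{DR20}, among others. Our choice of the Cauchy distribution comes from the model of \citet{Llo69}. A similar matrix ensemble appears in \citep{Bro95}, and the idea that averaging produces absorption goes back to the optical model of the nucleus \citep{FPW54}.

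\section{Large Macro Spaces Act as Absorbers}
\label{sec:absorb}

Let $B$ be a non-empty set of macro states, $P_B=\sum_{\nu\in B}P_\nu$, and $d_B=\min_{\nu\in B}d_\nu$. Let $\EEE_B$ average over the blocks of $V$ belonging to $B$. Define
\be
H^B=H_0+V(I-P_B)-i\gamma P_B\,,\qquad U^B_t=e^{-iH^Bt}\quad(t\ge0)\,.
\ee
This evolution absorbs whatever enters $B$:
\be\label{loss}
\frac{d}{dt}\|U_t^By\|^2=-2\gamma\|P_BU_t^By\|^2\,,\qquad\text{so}\qquad
\int_0^\infty\!\|P_BU^B_ty\|^2dt\le\frac{\|y\|^2}{2\gamma}\,.
\ee
We compare it with the true evolution, allowing for interruptions. For $0\le t_1\le\dots\le t_n\le t$ let
\be\label{product}
\Phi=U_{t-t_n}\Lambda_n\cdots U_{t_2-t_1}\Lambda_1U_{t_1}\,.
\ee
Here the $\Lambda_i$ are bounded random operators, independent of each other and of $V$, whose average $\EEE_0$ satisfies $\EEE_0\Lambda_i^*\Lambda_i\le I$ and $\EEE_0\Lambda_i\Lambda_i^*\le I$. Collapse operators qualify, and so does any fixed contraction. Let $\Phi^B$ be the same product with $U^B$ in place of $U$.

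\subsection{The Average}

The first lemma is Lloyd's identity, adapted to our setting.

\begin{lemma}\label{lem:mean}
$\EEE_B\Phi=\Phi^B$.
\end{lemma}

\begin{proof}
Fix the eigenvectors. As a function of the $\xi_{\nu j}$, $\Phi$ is entire, and it is bounded when all $\IM\xi_{\nu j}\le0$, because all time increments are non-negative. The Cauchy density is the Poisson kernel of the lower half plane at $-i\gamma$. Integrating over the $\xi_{\nu j}$ with $\nu\in B$, one after the other, thus replaces each of them by $-i\gamma$.
\end{proof}

\subsection{The Fluctuations}

The vector $\Phi\psi$ is far from its average, since no probability is really absorbed. But the difference is invisible in any subspace of dimension much less than $d_B$.

\begin{lemma}\label{lem:fluct}
Let the operator $A$ and the unit vector $\psi$ be independent of the $\Lambda_i$ and of the blocks in $B$, and let $m=1+n+ht$. Then
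\be\label{fluct}
\EEE_B\|A(\Phi-\Phi^B)\psi\|_0^2\le C\,m^4\,\frac{\|A\|_2^2}{d_B}\,.
\ee
\end{lemma}

We use two standard inequalities, which extend coordinatewise to functions with values in a Hilbert space. The first is the Poincar\'e inequality for Haar measure on a product of unitary groups of dimensions at least $d$,
\be\label{Poincare}
\Var F\le\frac6d\,\EEE\sum_X\|\partial_XF\|^2\,,
\ee
where $X$ runs through a Hilbert--Schmidt orthonormal basis of the Lie algebra. It follows from the logarithmic Sobolev inequality of \citet{MM13}. The second is the Efron--Stein inequality $\Var F\le\frac12\sum_j\EEE\|F-F^{(j)}\|^2$ for a function of independent variables, where $F^{(j)}$ has the $j$-th variable resampled \citep{Ste86}.

\begin{proof}
Let $U'$ be the evolution for $H_0+V'$. Differentiating $U'_{\tau-u}XU_u$ with respect to $u$ gives, for any operator $X$,
\be\label{trick}
i\!\int_0^\tau\! U'_{\tau-u}(V'X-XV)U_u\,du=XU_\tau-U'_\tau X+i\!\int_0^\tau\! U'_{\tau-u}[X,H_0]U_u\,du\,.
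\ee
If $V'=V$ and $X$ is anti-Hermitian on one macro space, the left side is the derivative $\partial_XU_\tau$ under rotation of the eigenvectors. If $V'$ differs from $V$ in one eigenvalue and $X$ projects to its eigenvector, the left side is $U_\tau-U'_\tau$. In both cases the eigenvalues, however large, do not appear as factors on the right.

Apply this to each of the $n+1$ unitaries in \eqref{product}. Both $\partial_X\Phi$ and $\Phi-\Phi'$ then take the form
\be\label{insert}
\int\mu(d\omega)\;\Phi_2'\,Y_2\,X\,Y_1\,\Phi_1\,.
\ee
Here $\omega$ specifies a splitting $\Phi=\Phi_2\Phi_1$ into a later and an earlier part, together with $Y_1,Y_2\in\{I,H_0/h\}$. The complex measure $\mu$ has total variation at most $2m$ and does not depend on $V$ or $X$. The two parts are independent under $\EEE_0$, and the assumptions on the $\Lambda_i$ give
\be\label{two}
\EEE_0\|\Phi_1\psi\|^2\le1\,,\qquad\EEE_0\|A\Phi_2'\|_2^2\le\|A\|_2^2\,.
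\ee

By Lemma~\ref{lem:mean}, the left side of \eqref{fluct} is the variance of $F=A\Phi\psi$ in the norm $\|\cdot\|_0$. We first fix the eigenvalues, and write $\EEE_e$ for the average over the eigenvectors in $B$. An orthonormal basis of the anti-Hermitian operators on $\Hilbert_\nu$ is also a complex orthonormal basis of all operators on $\Hilbert_\nu$. Hence
\be\label{grad}
\sum_X\|A\Phi_2Y_2XY_1\Phi_1\psi\|_0^2=\sum_{\nu\in B}\EEE_0\|A\Phi_2Y_2P_\nu\|_2^2\;\|P_\nu Y_1\Phi_1\psi\|_0^2\le\|A\|_2^2\,.
\ee
By \eqref{insert} and the triangle inequality, $\sum_X\|\partial_XF\|_0^2\le4m^2\|A\|_2^2$. So by \eqref{Poincare} the eigenvectors contribute at most $24m^2\|A\|_2^2/d_B$ to the variance.

It remains to bound the variance of $\bar F=\EEE_eF$ as a function of the eigenvalues. Let $j$ label the eigenvectors in $B$, and resample $\xi_j$. By \eqref{insert},
\be
\bar F-\bar F^{(j)}=\int\mu(d\omega)\,\EEE_e[\alpha_j\beta_j]\,,\qquad
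\alpha_j=A\Phi_2'Y_2e_j\,,\quad\beta_j=\langle e_j|Y_1\Phi_1\psi\rangle\,.
\ee
Bessel's inequality gives $\sum_j\|\beta_j\|_0^2\le1$. Multiplying $e_j$ by a phase changes neither $V'$ nor Haar measure, so $\EEE_e\alpha_j=0$. The gradient of $\alpha_j$ has norm at most $(2m+1)\|A\|_2$: the factor $\Phi_2'$ contributes $2m\|A\|_2$ as before, and $\partial_Xe_j=Xe_j$ contributes $\|A\|_2$ as in \eqref{grad}. Thus, for all eigenvalues,
\be\label{alpha}
\EEE_e\|\alpha_j\|_0^2\le54\,m^2\|A\|_2^2/d_B\,.
\ee
Since $\|\alpha_j\beta_j\|_0=\|\alpha_j\|_0\|\beta_j\|_0$, the Cauchy--Schwarz inequality yields
\be
\sum_j\|\bar F-\bar F^{(j)}\|_0^2\le4m^2\cdot54\,m^2\|A\|_2^2/d_B\,.
\ee
The Efron--Stein inequality completes the proof.
\end{proof}

\section{Entropy Valleys Are Shallow}
\label{sec:valley}

To lose entropy, the wave function has to travel back from large macro spaces to much smaller ones. Seen from the small ones, it then crosses an absorbing medium. The next theorem bounds the amplitude for doing so. It assumes nothing about the spacing of the entropies, and it holds for every $\psi_0$.

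\begin{thm}\label{thm:valley}
Let $\psi_0\in\SSS(\Hilbert)$, $\sigma,T>0$, and $k\in\{0,1,2,\ldots\}$, and put
\be
r_k=\frac{2g}{\gamma}\Bigl(1+\frac{\gamma}{4g}\Bigr)^{-k}.
\ee
There is $Z=Z(V,\psi_0)\ge0$ with
\be\label{Z}
\EEE Z^2\le CK^2\bigl(1+(h+\lambda)T\bigr)^8e^{-\sigma}
\ee
such that, for all real $s$ and all stopping times $\tau_1\le\tau_2\le T$,
\be\label{return}
\bigl\|P_{\le s-\sigma}\,\Phi(\tau_2,\tau_1)\,P_{>s+ka}\,\Phi(\tau_1,0)\,\psi_0\bigr\|_0\le r_k+Z\,.
\ee
\end{thm}

\begin{proof}
Put $B=\{\nu:S_\nu>s\}$, $A=P_{\le s-\sigma}$, and $Q=P_{>s+ka}$. We may assume that $B$ is not empty.

\emph{The absorbing evolution.} We first prove \eqref{return} with $\Phi^B$ in place of $\Phi$ and $Z=0$. Let $\chi=\Phi^B(\tau_1,0)\psi_0$, so $\|\chi\|_0\le1$. Let $y_v$ be the result of evolving $Q\chi$ from $\tau_1$ to $\tau_1+v$ within the range of $P_B$, with Hamiltonian $P_BH_0P_B$ and the same collapses. Duhamel's formula gives
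\be\label{Duhamel}
A\Phi^B(\tau_2,\tau_1)Q\chi=-i\int_0^{\tau_2-\tau_1}\!e^{-\gamma v}A\,\Phi^B(\tau_2,\tau_1+v)\,P_{\le s}W\,y_v\,dv\,.
\ee

We estimate $y_v$ by the method of \citet{CT73}. The operator $\hat n=\lceil(\hat S-s)/a\rceil$ is at least $k+1$ on $Q\chi$, and $P_{\le s}Wy_v$ involves only the component of $y_v$ with $\hat n=1$. The Hamiltonian changes $\hat n$ by at most one. Its raising and lowering parts have norm at most $g$, as they are Fourier coefficients of $\varphi\mapsto e^{i\varphi\hat n}P_BWP_Be^{-i\varphi\hat n}$. So the anti-Hermitian part of $e^{-\theta\hat n}P_BH_0P_Be^{\theta\hat n}$ has norm at most $2g\sinh\theta$. Choose $\sinh\theta=\gamma/4g$. Since $\hat n$ commutes with the $\Lambda_x$, optional stopping gives $\|e^{-\theta\hat n}y_v\|_0\le e^{\gamma v/2-\theta(k+1)}$. Therefore
\be
\|P_{\le s}Wy_v\|_0\le g\,e^{\gamma v/2-\theta k}\,.
\ee
By optional stopping again, \eqref{Duhamel} has norm at most $(2g/\gamma)e^{-\theta k}\le r_k$.

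\emph{The difference.} For $u\le t$ let
\be
y(t,u)=\bigl[\Phi(t,u)Q\Phi(u,0)-\Phi^B(t,u)Q\Phi^B(u,0)\bigr]\psi_0\,,\qquad A'=AW(I-A)\,.
\ee
We have $Ay(u,u)=0$ and $AH=AH^B$. Between collapses, therefore,
\be\label{Ay}
i\partial_t\,Ay=(AHA)\,Ay+A'y\,.
\ee
Duhamel's formula and optional stopping give
\be
\|Ay(\tau_2,\tau_1)\|_0\le\int_0^T\Bigl\|\sup_{u\le v}\|A'y(v,u)\|\Bigr\|_0\,dv\le Z_s\,,
\ee
where
\be
Z_s=\int_0^T\Bigl(\|A'y(v,0)\|_0+\int_0^v\|A'\partial_uy(v,u)\|_0\,du\Bigr)dv\,.
\ee
Here $y$ is continuous in $u$ because $Q$ commutes with the $\Lambda_x$. Its derivative $\partial_uy$ is obtained from $y$ by replacing $Q$ with $i[W,Q]$, an operator of norm at most $g$.

Given the collapse times, Lemma~\ref{lem:fluct} applies to each integrand, with $Q$ or $i[W,Q]/g$ as one extra factor. We have $\|A'\|_2^2\le g^2Ke^{s-\sigma}$ and $d_B\ge e^s$, and the Poisson average of $m^4$ is at most $C(1+(h+\lambda)T)^4$. Thus $\EEE Z_s^2\le CK(1+(h+\lambda)T)^8e^{-\sigma}$. As $s$ varies, the triple $(A,B,Q)$ takes at most $3K+1$ values, so $Z=\max_sZ_s$ satisfies \eqref{Z}.
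\end{proof}

In a collapse theory, the entropy has a value once the wave function is nearly concentrated on it. Fix $0<\delta\le1/2$. We say that the entropy is \emph{above} $s$ if the normalized wave function has weight at most $\delta$ in $P_{\le s}$, and \emph{below} $s$ if it has weight at most $\delta$ in $P_{>s}$.

\begin{cor}\label{cor:valley}
In the situation of Theorem~\ref{thm:valley}, the following holds for every $s$.
\begin{itemize}
\item[(i)] For unitary evolution and all $0\le t_1\le t_2\le T$,
\be\label{WSL}
\|P_{\le s-\sigma}\psi_{t_2}\|\le\|P_{\le s+ka}\psi_{t_1}\|+r_k+Z\,.
\ee
\item[(ii)] In a collapse theory, the probability that during $[0,T]$ the entropy is at some time above $s+ka$ and later below $s-\sigma$ is at most $6(\delta+r_k^2+Z^2)$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), split $\psi_{t_1}$ with $Q=P_{>s+ka}$ and use \eqref{return}. For (ii), let $\tau_1$ be the first time the entropy is above $s+ka$, and $\tau_2$ the first later time it is below $s-\sigma$, both cut off at $T$. Let $\Omega$ be the event in question. By \eqref{phys}, its probability is at most $2\|1_\Omega P_{\le s-\sigma}\Phi(\tau_2,0)\psi_0\|_0^2$. Split the vector at $\tau_1$. The part in $I-Q$ contributes at most $\sqrt\delta$ to this norm, by optional stopping, and the part in $Q$ at most $r_k+Z$.
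\end{proof}

Statement (i) is the weak second law at the resolution $\sigma+ka$. From (ii), a grid of $1+(\log D)/\Delta$ values of $s$ excludes all valleys deeper than $2\Delta$ at once, for any $\Delta\ge\sigma+ka$. The number $r_k$ is small once $k$ exceeds $1+g/\gamma$ by a logarithmic factor, and if $\gamma\gg g$ we may take $k=0$.

\section{The Current Points Upward}
\label{sec:current}

We turn to the strong second law. Macro spaces usually have vastly different dimensions, but there are exceptions, for instance through symmetry. To allow for them, we group the macro states into ordered \emph{levels} $\ell=1,\ldots,M$, with projections $\Pi_\ell$, such that
\be\label{levels}
1+\tr\Pi_{<\ell}\le\rho\,d_\nu\qquad\text{for every $\nu$ in level $\ell$.}
\ee
Every decomposition with $d_{\min}\ge e^\sigma$ can be grouped in this way with $\rho=Ke^{-\sigma}$. It suffices to cut at each gap of size at least $\sigma$ between consecutive entropies, and then entropies within a level differ by at most $K\sigma$. We define the currents $J_{j\ell}$, the backflow, and Bell's process as before, with the $\Pi_\ell$ in place of the $P_\nu$. If the dimensions are vastly different, each level is a single macro state.

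\begin{thm}\label{thm:current}
Assume \eqref{levels}, and let $\psi_0$ be uniformly distributed in $\SSS(\Hilbert_{\nu^*})$ for any $\nu^*$. Then, for every $T>0$,
\be\label{SSL}
\delta_\downarrow(T)\le\frac{4Mg}{\gamma}+Z'\qquad\text{with}\quad Z'\ge0\,,\quad\EEE Z'\le CM^2\bigl(1+(h+\gamma)T\bigr)^3\sqrt\rho\,.
\ee
\end{thm}

The first term does not grow with $T$. The idea of the proof is that the current into an absorber equals the absorption rate, which is positive, plus the rate of change of the amount not yet absorbed. The latter is small because typicality of $\psi_0$ makes all weights vary slowly.

\begin{proof}
Let $\ell_*$ be the level of $\nu^*$, and abbreviate $P_*=P_{\nu^*}$ and $d_*=d_{\nu^*}$. For $\ell_*\le\ell<M$, let $U^\ell_t=U_t^B$ with $B$ the macro states above level $\ell$, and put $\phi^\ell_t=U^\ell_t\psi_0$. For $0\le\ell<\ell_*$ put $\phi_t^\ell=0$. Call a random quantity \emph{negligible} if, for each $t\le T$, its mean absolute value is at most $C(h+\gamma)(1+hT)^2\sqrt\rho$.

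If $A$ is a fixed contraction with range in that of $\Pi_{\le\ell}$, then
\be\label{compare}
\EEE\|A(\psi_t-\phi_t^\ell)\|^2\le C(1+hT)^4\rho\,.
\ee
For $\ell\ge\ell_*$ this is Lemma~\ref{lem:fluct}. For $\ell<\ell_*$ it follows from $\EEE\|AU_t\psi_0\|^2\le\|A\|_2^2/d_*$. Now let $j>\ell$. Since
\be
\sum_{i\le\ell}J_{ji}=2\IM\bigl\langle\Pi_{\le\ell}W\Pi_j\psi_t\big|\Pi_{\le\ell}\psi_t\bigr\rangle\,,
\ee
replacing $\psi_t$ by $\phi^\ell_t$ on the right causes a negligible error. Put
\be
w_j^\ell=\|\Pi_j\phi_t^\ell\|^2\,,\qquad c_j^\ell=2\IM\langle\Pi_j\phi_t^\ell|W\Pi_{>\ell}\phi_t^\ell\rangle\,.
\ee
The evolution equation gives $\dot w_j^\ell=2\IM\langle\Pi_j\phi_t^\ell|W\phi_t^\ell\rangle-2\gamma w_j^\ell$. In particular, $\dot w_j^\ell$ is a quadratic form in $\psi_0$ of norm at most $2g+2\gamma$. Its variance over $\psi_0$ is then at most $(2g+2\gamma)^2/d_*$. So it differs negligibly from $\dot{\bar w}_j^\ell$, where the bar denotes the average over $\psi_0$. Altogether,
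\be\label{cum}
\sum_{i\le\ell}J_{ji}=2\gamma w_j^\ell+\dot{\bar w}_j^\ell-c_j^\ell+\text{negligible}\,.
\ee

We claim that, for every $V$ and $\psi_0$,
\be\label{small}
\int_0^\infty\sum_{j>\ell}|c_j^\ell|\,dt\le\frac g\gamma\,,\qquad
\int_0^\infty\sum_{j>\ell}|\dot{\bar w}_j^\ell|\,dt\le\frac g\gamma\,.
\ee
We may assume $\ell\ge\ell_*$. The first bound follows from $\sum_j|c_j^\ell|\le2g\|\Pi_{>\ell}\phi_t^\ell\|^2$ and \eqref{loss}. For the second, note that $P_*\Pi_{>\ell}=0$ and that $P_*$ commutes with $V$ and $H_0-W$. Hence
\be
\frac d{dt}\,U_t^\ell P_*U_t^{\ell*}=-i\,U_t^\ell[W,P_*]U_t^{\ell*}\,.
\ee
As $\bar w_j^\ell=\tr(\Pi_jU_t^\ell P_*U_t^{\ell*})/d_*$, we obtain
\be
\sum_{j>\ell}|\dot{\bar w}_j^\ell|\le\frac2{d_*}\,\|\Pi_{>\ell}U_t^\ell WP_*\|_2\,\|\Pi_{>\ell}U_t^\ell P_*\|_2\,.
\ee
By Cauchy--Schwarz and \eqref{loss}, applied column by column, the time integral is at most $\|WP_*\|_2\|P_*\|_2/\gamma d_*\le g/\gamma$.

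Next, the absorption rate essentially increases with $\ell$. Indeed,
\be\label{mono}
w_j^\ell-w_j^{\ell-1}\ge2\RE\langle\chi|\phi_t^\ell-\phi_t^{\ell-1}\rangle\,,\qquad\chi=\Pi_j\phi_t^{\ell-1}\,.
\ee
For $\ell\le\ell_*$ the right side vanishes. For $\ell>\ell_*$, Lemma~\ref{lem:mean} shows that the scalar product is the average of $\langle\chi|\psi_t-\phi_t^{\ell-1}\rangle$ over the blocks above level $\ell$. The vector $\chi$ does not depend on the blocks in levels $\ge\ell$. So Jensen's inequality and Lemma~\ref{lem:fluct}, with $A$ of rank one, bound the mean square of the scalar product by $C(1+hT)^4\rho$. Thus $\gamma$ times the right side of \eqref{mono} is negligible.

Subtracting \eqref{cum} for $\ell-1$ from \eqref{cum} for $\ell$, we conclude that
\be
\max\{-J_{j\ell},0\}\le|\dot{\bar w}_j^\ell|+|c_j^\ell|+|\dot{\bar w}_j^{\ell-1}|+|c_j^{\ell-1}|+\text{negligible}\,.
\ee
Sum over all pairs $j>\ell$, integrate over $[0,T]$, and use \eqref{small}.
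\end{proof}

The upward flow is at least the probability of having risen above the initial level. So for $\gamma\gg Mg$, the ratio of backflow to upward flow, which is the measure used by \citet{IT26}, is small as soon as that probability is appreciable.

\section{Approach to Thermal Equilibrium}
\label{sec:eq}

So far, nothing prevents the entropy from remaining constant. For it to rise above a value $s$, there must be a way up from each macro state below $s$. We assume, for some $\kappa>0$:
\be\label{notraps}
\mbox{\begin{minipage}{0.85\textwidth}
{\bf No traps.} For every $\nu$ with $S_\nu\le s$ there is a $\nu^+$ with $d_{\nu^+}>d_\nu$ and $\|P_{\nu^+}H_0P_\nu\|_2^2\ge\kappa\,d_\nu$.
\end{minipage}}
\ee
This is a condition on an average over $\Hilbert_\nu$. It allows most basis vectors of $\Hilbert_\nu$ to have no direct coupling to other macro spaces.

\begin{thm}\label{thm:eq}
Assume \eqref{notraps}. For $0<\varepsilon<1$ put
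\be
h_\varepsilon=h+\frac\gamma\varepsilon\,,\qquad t_\eq=C_0\,\frac{K^2h_\varepsilon^4(1+\log D)}{\varepsilon\gamma^3\kappa}\,,
\ee
with a suitable universal constant $C_0$. For every $\psi_0\in\SSS(\Hilbert)$, $\sigma>0$, and $T\ge t_\eq$, the unitary evolution satisfies
\be\label{eqbound}
\EEE\sup_{t_\eq\le t\le T}\|P_{\le s-\sigma}\psi_t\|^2\le2\varepsilon+\frac{CK^2(h_\varepsilon t_\eq)^6}{\sqrt{d_{\min}}}+CK(1+hT)^6e^{-\sigma}\,.
\ee
\end{thm}

The proof shows that, at each energy, the wave scattered by $V$ performs a Markov chain on the macro states, and then bounds the lifetime of this chain.

\begin{proof}
We may assume that some $S_\nu\le s$, so that $\kappa\le h^2$. Let $B=\{\nu:S_\nu>s\}$ and $\phi_t=U_t^B\psi_0$. Equation \eqref{Ay} also holds for $y=\psi_t-\phi_t$, so by Lemma~\ref{lem:fluct}
\be
\EEE\sup_{t\le T}\|P_{\le s-\sigma}(\psi_t-\phi_t)\|^2\le CK(1+hT)^6e^{-\sigma}\,.
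\ee
As $\|\phi_t\|$ is non-increasing, it suffices to prove
\be\label{goal}
\EEE\|\phi_{t_\eq}\|^2\le\varepsilon+CK^2(h_\varepsilon t_\eq)^6d_{\min}^{-1/2}\,.
\ee
Put
\be
\theta=\frac{2\gamma^2\kappa}{K^2(10h_\varepsilon)^4}\le1\,,\qquad\Theta=\frac{1+\log D}\theta\,,\qquad\eta=\frac{\varepsilon\gamma}{10\pi\Theta}\le\gamma\,,
\ee
and choose $C_0$ so that $t_\eq=1/\eta$. For $z=E+i\eta$ let
\be
G=(H^B-z)^{-1}\,,\qquad\bar G=(H_0-i\gamma-z)^{-1}\,,\qquad u=G\psi_0\,.
\ee
By Lemma~\ref{lem:mean}, $G=\EEE_B(H-z)^{-1}$ and $\bar G=\EEE G$. Plancherel's theorem and the monotonicity of $\|\phi_t\|$ give
\be\label{Plancherel}
\|\phi_{t_\eq}\|^2\le2\pi\eta\int_0^\infty e^{-2\eta t}\|\phi_t\|^2dt=\eta\int\|u\|^2dE\,.
\ee

\emph{High energies.} By Jensen's inequality,
\be
\eta\,\EEE\|u\|^2\le\eta\,\EEE\|(H-z)^{-1}\psi_0\|^2=\IM\langle\psi_0|\bar G\psi_0\rangle\le2\gamma\|\bar G\psi_0\|^2\,.
\ee
So the energies $|E|>E_0:=h+8\gamma/\varepsilon$ contribute at most $\varepsilon/2$ to the mean of \eqref{Plancherel}. From now on $|E|\le E_0$, so that $\|\bar G^{-1}\|\le10h_\varepsilon$.

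\emph{The scattered wave.} Define
\be
b=(I-P_B)(V+i\gamma)u=\psi_0-\bar G^{-1}u\,,\qquad\Sigma=I+2i\gamma\bar G\,.
\ee
Then $\EEE b=0$ and $\|\Sigma\|\le1$. With $q=h_\varepsilon/\eta\ge1$, we also have $\|u\|\le1/\eta$ and $\|b\|\le11q$. For $\nu\notin B$, self-adjointness of $V$ implies
\be
\|P_\nu b\|=\|P_\nu(V-i\gamma)u\|=\|P_\nu(\Sigma b-2i\gamma\bar G\psi_0)\|\,.
\ee
Hence the numbers $p_\nu=\EEE\|P_\nu b\|^2$ satisfy
\be\label{balance}
p_\nu=\EEE\langle b|\Sigma^*P_\nu\Sigma\,b\rangle+4\gamma^2\|P_\nu\bar G\psi_0\|^2\,.
\ee

We show that $b$ is nearly isotropic in each $\Hilbert_\mu$ with $\mu\notin B$, using the invariance of Haar measure as in \citep{PV00}. Put
\be
R=I+\bar G^{-1}(G-\bar G)\,,\qquad R'=-\bar G^{-1}(G-\bar G)\bar G^{-1}\,.
\ee
For anti-Hermitian $X$ on $\Hilbert_\mu$ we have $\partial_Xu=-G[X,V]u$, which gives $\partial_Xb=RXb-R'Xu$. The derivative of $|b\rangle\langle b|$ has mean zero, that is,
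\be
\EEE\Bigl[\bigl(RX|b\rangle-R'X|u\rangle\bigr)\langle b|-|b\rangle\bigl(\langle b|XR^*-\langle u|XR'^*\bigr)\Bigr]=0\,.
\ee
By linearity, this holds for all operators $X$ on $\Hilbert_\mu$. Take $X=|i\rangle\langle j|$ in a fixed orthonormal basis, multiply on the right by a fixed contraction $A$, take the $(i,j)$ entry, and sum over $i$ and $j$. Writing $\langle Y\rangle_\mu=\tr(P_\mu Y)/d_\mu$, we find
\begin{multline}\label{SD}
\EEE\Bigl[\langle R\rangle_\mu\langle b|AP_\mu b\rangle-\langle R^*A\rangle_\mu\|P_\mu b\|^2\Bigr]\\
=\EEE\Bigl[\langle R'\rangle_\mu\langle b|AP_\mu u\rangle-\langle R'^*A\rangle_\mu\langle u|P_\mu b\rangle\Bigr]\,.
\end{multline}
Apply Lemma~\ref{lem:fluct} to the set of all macro states, integrate against $e^{-\eta t}$, and use Jensen's inequality. This shows that each matrix element of $G-\bar G$ between fixed unit vectors has root mean square at most $C\eta^{-1}q^2d_{\min}^{-1/2}$. The normalized traces in \eqref{SD} are averages of matrix elements. So we may replace $R$ by $I$ and $R'$ by $0$, with the result
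\be
\bigl|\EEE\langle b|AP_\mu b\rangle-\langle A\rangle_\mu\,p_\mu\bigr|\le Cq^5d_{\min}^{-1/2}\,.
\ee
Put $t_{\nu\mu}=\|P_\nu\Sigma P_\mu\|_2^2$, and $\Gamma_{\nu\mu}=t_{\nu\mu}/d_\mu$ for $\nu,\mu\notin B$. Then \eqref{balance} yields
\be\label{ladder}
\|(1-\Gamma)p\|_{\ell^1}\le4\gamma^2\|\bar G\psi_0\|^2+CK^2q^5d_{\min}^{-1/2}\,.
\ee

\emph{The lifetime.} Let $f=\sum_\nu f_\nu P_\nu$ with real $f_\nu$ that vanish on $B$. We use a path argument in the manner of \citet{DS91}. The steps $\mu\mapsto\mu^+$ lead from any $\nu\notin B$ into $B$ in at most $K$ steps, through increasing dimensions. Hence
\be
d_\nu f_\nu^2\le K\sum_{\mu\notin B}d_\mu(f_\mu-f_{\mu^+})^2\le\frac K\kappa\|[H_0,f]\|_2^2\,.
\ee
Since $\Sigma$ is a contraction, the $\nu$-th row and column sums of $(t_{\nu\mu})$ are at most $d_\nu$. Also, $[\bar G,f]=-\bar G[H_0,f]\bar G$. Therefore
\begin{align}
\sum_\nu d_\nu f_\nu^2-\sum_{\nu,\mu}t_{\nu\mu}f_\nu f_\mu
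&\ge\frac12\sum_{\nu,\mu}t_{\nu\mu}(f_\nu-f_\mu)^2=2\gamma^2\|[\bar G,f]\|_2^2\\
&\ge\frac{2\gamma^2}{(10h_\varepsilon)^4}\|[H_0,f]\|_2^2\ge\theta\sum_\nu d_\nu f_\nu^2\,.
\end{align}
Setting $x_\nu=d_\nu f_\nu$, this says that $e^{-v(1-\Gamma)}$ contracts the norm $(\sum_\nu x_\nu^2/d_\nu)^{1/2}$ by a factor $e^{-\theta v}$. That norm lies between $D^{-1/2}\|x\|_{\ell^1}$ and $\|x\|_{\ell^1}$. The semigroup is also a contraction on $\ell^1$, as $\Gamma$ is substochastic. Thus
\be
\|(1-\Gamma)^{-1}\|_{\ell^1\to\ell^1}\le\int_0^\infty\min\{1,\sqrt De^{-\theta v}\}\,dv\le\Theta\,.
\ee

Finally, $u=\bar G(\psi_0-b)$ with $\EEE b=0$, so \eqref{ladder} gives
\be
\EEE\|u\|^2\le\|\bar G\psi_0\|^2+\gamma^{-2}\|p\|_{\ell^1}\le5\Theta\|\bar G\psi_0\|^2+C\gamma^{-2}\Theta K^2q^5d_{\min}^{-1/2}\,.
\ee
Insert this in \eqref{Plancherel}. As $\int\|\bar G\psi_0\|^2dE\le\pi/\gamma$, the first term contributes at most $\varepsilon/2$. As $\eta\Theta\le\gamma$ and $E_0/\gamma\le8q$, the second contributes at most $CK^2q^6d_{\min}^{-1/2}$. This proves \eqref{goal}.
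\end{proof}

We can now state the outcome in the form of the conjecture. Here ``most'' means all but a fraction that tends to zero.

\begin{cor}\label{cor:conj}
Consider a sequence of systems with particle number $N\to\infty$, in which $K$, $\log D$, $h$, $\gamma$, $1/\gamma$, $1/\kappa$, and $\lambda$ grow at most polynomially. Assume that $d_1>e^\sigma$ and $d_{\nu+1}>e^\sigma d_\nu$ with $\sigma/\log N\to\infty$, that \eqref{notraps} holds for all $\nu<K$, and that $Kg/\gamma\to0$. Let $T=e^{\sigma/10}$. Then most $V$ are such that, for every $\nu^*$ and most $\psi_0\in\SSS(\Hilbert_{\nu^*})$, the following holds with probability tending to 1.
\begin{itemize}
\item[(i)] In Bell's process, the entropy is non-decreasing on all of $[0,T]$. It reaches its equilibrium value $S_K$ within a time polynomial in $N$ and keeps it until $T$.
\item[(ii)] In a collapse theory, attribute the macro state $\nu$ whenever the wave function has weight at least $1-\delta$ in $\Hilbert_\nu$, where $K\delta\to0$. Then the entropy is non-decreasing on the set of times in $[0,T]$ at which it is defined. In particular, once it equals $S_K$ it takes no other value until $T$.
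\end{itemize}
\end{cor}

\begin{proof}
For (i), use Theorem~\ref{thm:current} with one macro state per level and $\rho=Ke^{-\sigma}$, and Theorem~\ref{thm:eq} with $s=S_{K-1}+\sigma$ and $\varepsilon=1/NK$. For (ii), use Corollary~\ref{cor:valley} with $k=0$ and $s=S_\nu+\sigma$ for each $\nu<K$. The quantities $\EEE Z'$, $K\,\EEE Z^2$, and \eqref{eqbound} tend to zero even after summation over $\nu^*$. Markov's inequality gives the claim.
\end{proof}

\section{Further Aspects}
\label{sec:further}

\subsection{Concrete Example: An Interacting Lattice Gas}

Take $N$ spinless fermions or hard-core bosons in a cube of $L^3$ sites, divided into a fixed number $m$ of slabs with $v=L^3/m$ sites each. Suppose that $N/v$ tends to a limit in $(0,1)$. Let $H_0$ consist of nearest-neighbor hopping with unit amplitude plus \emph{any} function of the occupation numbers that is $O(L^3)$. As in \citep{RSTTV25}, we use only particle numbers as macro variables.

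First let $\nu=(n_1,\ldots,n_m)$ list the exact particle numbers in the slabs, so that $d_\nu=\prod_i\binom v{n_i}$. Then $K$ is polynomial in $L$ and $g=O(L^2)$. Some slab holds between $N/m$ and $N$ particles, so $d_{\min}$ is exponentially large in $N$. A hop from slab $i$ to slab $j$ multiplies $d_\nu$ by
\be
\frac{n_i}{v-n_i+1}\cdot\frac{v-n_j}{n_j+1}\,,
\ee
so we may take $a=2\log v$. If $n_i\ge n_j+2$ for adjacent slabs, this factor exceeds 1, and one bond alone gives $\kappa\ge v^{-2}$. If there is no such pair, $S_\nu$ is within $m^2a$ of the maximal entropy $S_{\max}$.

Now choose
\be
\gamma=L^{-1/2}\,,\qquad\sigma=L^{5/2}\,,\qquad k=\lceil L^{5/2}\log^2L\rceil\,,\qquad T=e^{\sigma/10}\,.
\ee
Then $r_k$ and $\EEE Z^2$ vanish faster than any power of $L$, for any polynomial collapse rate. By Corollary~\ref{cor:valley}, the second law holds up to time $T$ at a resolution $O(L^{5/2}\log^3L)=o(N)$. By Theorem~\ref{thm:eq} with $s=S_{\max}-\sigma$, the unitary evolution brings the entropy within $2\sigma$ of $S_{\max}$ in polynomial time and keeps it there. The width of the perturbation that achieves this tends to zero.

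For the strong law, let $m=2$ and round $n_1/N-1/2$ symmetrically to a fixed macroscopic resolution. Then $K$ is bounded, and still $g=O(L^2)$. Put mirror images in the same level. By strict concavity of the entropy per site, $\rho$ is exponentially small in $N$. In each non-central macro state, the value of $n_1$ nearest to $N/2$ carries at least a fraction $1/(N+1)$ of the dimension, so \eqref{notraps} holds with $\kappa=v^{-2}/(N+1)$. With $\gamma=L^{5/2}$, which is still subextensive, Theorems~\ref{thm:current} and \ref{thm:eq} apply. With probability tending to 1, Bell's process climbs to equilibrium and makes no downward jump for a time exponential in $N$.

\subsection{Weaker Perturbations Are Not Enough}
\label{sec:sharp}

Let $d_j=d\,2^{pj}$ for $j=0,\ldots,n$, so that $a=p\log2$. Choose isometries $I_j:\Hilbert_0\to\Hilbert_j$ and put
\be
H_0=\frac gn\sum_{j=0}^{n-1}\sqrt{(j+1)(n-j)}\,\bigl(I_{j+1}I_j^*+I_jI_{j+1}^*\bigr)\,.
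\ee
On the ranges of the $I_j$, this is $2g/n$ times the $x$-component of a spin $n/2$, so it has norm $g$. It carries $\Hilbert_0$ into $\Hilbert_n$ at time $\pi n/2g$, and back to $\Hilbert_0$ at time $\pi n/g$. By Lemma~\ref{lem:mean},
\be
\EEE\|U_t\psi_0-e^{-iH_0t}\psi_0\|^2=2(1-e^{-\gamma t})\le2\gamma t\,.
\ee
So if $n\ll g/\gamma$, the perturbed system still gains and then loses the entropy $na$, however large $d$ and $p$ are. The depth $ag/\gamma$ in Theorem~\ref{thm:valley} is therefore optimal up to the logarithmic factor. The case $n=1$ shows that the strong law can fail when $\gamma\ll g$.

\subsection{Remarks}

\begin{itemize}
\item \emph{No ultrafast thermalization.} Since $[H,P_\nu]=[H_0,P_\nu]$, every bound on the speed of macro variables that comes from their commutators with $H_0$ holds equally for $H$. Beyond the time $1/\gamma$ the perturbation may well alter the macro evolution, as it must in the example just given.

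\item \emph{Time reversal.} For each $V$ there are wave functions whose entropy falls, obtained by running the evolution backwards. They depend on $V$, so they do not conflict with Theorem~\ref{thm:valley}.

\item \emph{Bounded perturbations.} The tails of the Cauchy distribution can be removed at the price of a shorter time interval. Let $Q$ project to the eigenvectors with $|\xi_{\nu j}|>\Xi$, and let $\psi'_t$ evolve with $V'=V(I-Q)$. Then \eqref{trick} with $X=Q$ gives
\be
\|\psi_t-\psi_t'\|\le\|Q\psi_t\|+\|Q\psi_0\|+\int_0^t\bigl(\|QH_0\psi_u\|+h\|Q\psi_u\|\bigr)du\,.
\ee
For a fixed contraction $Y$, the argument for \eqref{alpha}, applied to one block and with time reversed, bounds $\EEE_e|\langle e_{\nu j}|Y\psi_u\rangle|^2$ by $C(1+hu)^2/d_\nu$. Each eigenvalue exceeds $\Xi$ in modulus with probability at most $\gamma/\Xi$. Hence
\be
\EEE\|\psi_t-\psi'_t\|^2\le CK(1+ht)^4\gamma/\Xi\,.
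\ee
The weights and currents depend continuously on the wave function, and the weights are $2g$-Lipschitz in time. So for given $K$, $h$, $\gamma$, and $T$, our results on the unitary evolution hold, up to any prescribed error, for a perturbation whose norm is bounded independently of the dimensions.
\end{itemize}

\section{Conclusions}
\label{sec:conclusions}

We have shown that generic dynamics within the macro spaces suffices for the second law, whatever the coupling between them. Seen from low entropy, such dynamics acts as an absorber, and this remains true at noon as well as at dawn. In this way the two-time proposition of \citet{GLTZ19} extends to entire histories, and the weak and strong second laws of \citet{IT26} extend from particular random models to typical perturbations of every Hamiltonian.

Three parts of the original conjecture remain open. First, $V$ is non-local, and we prove nothing for a Hamiltonian with only short-range interactions. Second, we control the histories of Bell's process for the macro state but not those of Bohmian particles, whose configuration may cross the boundary of a macro set more often. Third, for collapse theories we prove monotonicity and the persistence of equilibrium at any polynomial collapse rate, but our bound on the time of arrival applies only if collapses are rare on the scale $t_\eq$.

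\begin{thebibliography}{99}

\bibitem[Bell(1986)]{Bell86} J.S.~Bell: Quantum field theory without observers. \emph{Phys.\ Rep.} 137: 49--54 (1986).

\bibitem[Brouwer(1995)]{Bro95} P.W.~Brouwer: Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads. \emph{Phys.\ Rev.\ B} 51: 16878 (1995).

\bibitem[Chiba et al.(2026)]{CYHS26} Y.~Chiba, Y.~Yoneta, R.~Hamazaki, and A.~Shimizu: Second law of thermodynamics in closed quantum many-body systems. arXiv:2602.06657 (2026).

\bibitem[Combes and Thomas(1973)]{CT73} J.M.~Combes and L.~Thomas: Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Commun.\ Math.\ Phys.} 34: 251--270 (1973).

\bibitem[Dabelow and Reimann(2020)]{DR20} L.~Dabelow and P.~Reimann: Relaxation theory for perturbed many-body quantum systems versus numerics and experiment. \emph{Phys.\ Rev.\ Lett.} 124: 120602 (2020).

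\bibitem[Deutsch(1991)]{Deu91} J.M.~Deutsch: Quantum statistical mechanics in a closed system. \emph{Phys.\ Rev.\ A} 43: 2046--2049 (1991).

\bibitem[Diaconis and Stroock(1991)]{DS91} P.~Diaconis and D.~Stroock: Geometric bounds for eigenvalues of Markov chains. \emph{Ann.\ Appl.\ Probab.} 1: 36--61 (1991).

\bibitem[Erd\H{o}s et al.(2025)]{EHV25} L.~Erd\H{o}s, J.~Henheik, and C.~Vogel: Normal typicality and dynamical typicality for a random block-band matrix model. arXiv:2506.17177 (2025).

\bibitem[Feshbach et al.(1954)]{FPW54} H.~Feshbach, C.E.~Porter, and V.F.~Weisskopf: Model for nuclear reactions with neutrons. \emph{Phys.\ Rev.} 96: 448--464 (1954).

\bibitem[Georgii and Tumulka(2005)]{GT05} H.-O.~Georgii and R.~Tumulka: Global existence of Bell's time-inhomogeneous jump process for lattice quantum field theory. \emph{Markov Process.\ Related Fields} 11: 1--18 (2005).

\bibitem[Ghirardi et al.(1986)]{GRW86} G.C.~Ghirardi, A.~Rimini, and T.~Weber: Unified dynamics for microscopic and macroscopic systems. \emph{Phys.\ Rev.\ D} 34: 470--491 (1986).

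\bibitem[Goldstein et al.(2019)]{GLTZ19} S.~Goldstein, J.L.~Lebowitz, R.~Tumulka, and N.~Zangh\`\i: Gibbs and Boltzmann entropy in classical and quantum mechanics. arXiv:1903.11870 (2019).

\bibitem[Igelspacher and Tumulka(2026)]{IT26} C.~Igelspacher and R.~Tumulka: On the increase of Boltzmann entropy in closed macroscopic quantum systems. arXiv:2610.18553 (2026).

\bibitem[Lloyd(1969)]{Llo69} P.~Lloyd: Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. \emph{J.\ Phys.\ C} 2: 1717--1725 (1969).

\bibitem[Meckes and Meckes(2013)]{MM13} E.S.~Meckes and M.W.~Meckes: Spectral measures of powers of random matrices. \emph{Electron.\ Commun.\ Probab.} 18(78): 1--13 (2013).

\bibitem[Pastur and Vasilchuk(2000)]{PV00} L.~Pastur and V.~Vasilchuk: On the law of addition of random matrices. \emph{Commun.\ Math.\ Phys.} 214: 249--286 (2000).

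\bibitem[Roos et al.(2025)]{RSTTV25} B.~Roos, S.~Sugimoto, S.~Teufel, R.~Tumulka, and C.~Vogel: Macroscopic thermalization for highly degenerate Hamiltonians after slight perturbation. arXiv:2408.15832, version of July 2025.

\bibitem[Steele(1986)]{Ste86} J.M.~Steele: An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann.\ Statist.} 14: 753--758 (1986).

\bibitem[Strasberg et al.(2022)]{SWGW23} P.~Strasberg, A.~Winter, J.~Gemmer, and J.~Wang: Classicality, Markovianity and local detailed balance from pure state dynamics. arXiv:2209.07977 (2022).

\bibitem[Teufel et al.(2022)]{TTV22} S.~Teufel, R.~Tumulka, and C.~Vogel: Time evolution of typical pure states from a macroscopic Hilbert subspace. arXiv:2210.10018 (2022).

\bibitem[van Kampen(1954)]{vK54} N.G.~van Kampen: Quantum statistics of irreversible processes. \emph{Physica} 20: 603--622 (1954).

\bibitem[von Neumann(1929)]{vN29} J.~von Neumann: Beweis des Ergodensatzes und des $H$-Theorems in der neuen Mechanik. \emph{Z.\ Phys.} 57: 30--70 (1929).

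\end{thebibliography}

\end{document}
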